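\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{R}}
\begin{document}

\title{Maximum mass of a rotating compact star}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove upper bounds on the mass of a stationary, axisymmetric star in full general relativity. No particular metric, equation of state (EOS) or rotation law is chosen, and there is no expansion in the angular velocity. The mass is at most $B$ times the capacity radius of the star. It is also at most $9B/(16\sqrt{2\pi f\rho_b})$, where $\rho_b$ is the lowest density in the core and $f$ is the fraction of a circumscribed ball that the core fills. The factor $B$ is explicit. It does not exceed $3/2$ when there is no ergoregion outside the star, and at zero rotation it reproduces the sharp Buchdahl--Andr\'easson inequality. For a rigidly rotating causal fluid we also bound the surface redshift. Earlier mass limits for rapidly rotating stars were numerical, and those independent of the EOS were confined to uniform rotation.
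\end{abstract}

\noindent\emph{Keywords:} Compact star, General relativity, Rotation, Maximum mass.

\noindent\emph{PACS Nos.:} 04.20.-q, 04.40.Dg, 97.60.Jd

\section{Introduction}

A dark compact object is identified as a black hole when it is too heavy to be a star. The argument is only as strong as the mass limit behind it. Sharma, Karmakar and Mukherjee \cite{SKM} obtained such limits, for a given radius or density, within the static Vaidya--Tikekar family \cite{VT}. They found $M/b\le0.3615$ for a star of radius $b$, and $M\le3.01\,M_\odot$ for a surface density $\rho_b=4.6\times10^{14}$ g cm$^{-3}$. They expected rotation to raise the limit but did not treat it.

For static spheres the special geometry is not needed. Buchdahl \cite{Buchdahl} proved $2M/b<8/9$ for fluids whose density decreases outward, and Andr\'easson \cite{Andreasson} found the sharp bound for anisotropic matter. Rhoades and Ruffini \cite{RR} derived $3.2\,M_\odot$ from causality (see also \cite{Hartle}). The stiffest self-bound EOS gives $M\simeq0.085/\sqrt{\rho_b}$ and $M/b\simeq0.354$ at maximum mass \cite{Lattimer}. Most recently, Sun and Lattimer \cite{SL} have argued by optimal control that this EOS is extremal, and have drawn consequences for the minimum spin period. All these analyses rest on the Tolman--Oppenheimer--Volkoff (TOV) equation.

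Much less is known for rapid rotation, where that equation is not available. Friedman and Ipser \cite{FI} and Koranda {\em et al} \cite{KSF} computed uniformly rotating models with the stiffest causal EOS. The limit of \cite{FI} is about $4.0\,M_\odot$ at the density quoted above. Differential rotation supports considerably more mass, and has been explored numerically for selected EOSs and rotation laws \cite{BSS,GR,EP}. There are rigorous inequalities between the size, density and angular momentum of a body \cite{SY83,Dain,Reiris,Anglada}, but they do not bound its total mass from above. We know of no proved upper bound, in terms of radius or density, on the mass of a rapidly rotating relativistic star.

This paper supplies such bounds. Three known tools are used. The first is the positive mass theorem applied to a conformally related metric, as in the uniqueness proofs for static black holes and stars \cite{BMA,LMA}. (A related argument bounds a mass by a capacity for stationary vacuum black holes in \cite{multi}.) The second is the inverse mean curvature flow \cite{HI}, which was applied to rotating bodies in \cite{Anglada}. The third is the capacity estimate of Bray and Miao \cite{BM}. The new steps are the virial inequality (\ref{virial}), which includes frame dragging, and the estimates (\ref{I1})--(\ref{I2}), which control the part of the mass stored outside the star.

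Section 2 sets out the equations. Section 3 derives the bounds for a given radius and for a given surface density. Section 4 compares them with earlier results and states their limitations.

\section{Stationary axisymmetric model}

We put $G=c=1$ and take the standard metric of a rotating star,
\begin{equation}
ds^2=-N^2dt^2+A^2(d\varpi^2+dz^2)+X(d\varphi-\omega\,dt)^2,\qquad N>0 .
\end{equation}
A slice $t=$ constant is diffeomorphic to $\mathbb{R}^3$. Its metric is $g$, and $\nabla$, $\Delta$, $dV$ and the scalar curvature $\Sc$ refer to $g$. Integrals are over the whole slice unless indicated. The matter lies in a compact set $\D$. The fields are smooth outside $\D$ and $C^{1,1}$ everywhere, so the density may jump. The space-time is asymptotically flat, with
\[
N=1-M/r+O(r^{-2}),\qquad \omega=O(r^{-3}),
\]
and corresponding decay of derivatives. The Komar mass $M>0$ defined by $N$ equals the ADM mass of $g$ \cite{Beig}.

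Let $E$, $S$ and $j$ be the energy density, the trace of the stress and the angular momentum density seen by observers normal to the slices. The slices are maximal, and Einstein's equations include \cite{BGSM}
\begin{align}
\Sc&=16\pi E+k^2, \label{ham}\\
\Delta N&=N\,[\,4\pi(E+S)+k^2\,], \label{lapse}\\
\nabla\cdot\Big(\frac XN\nabla\omega\Big)&=-16\pi j, \label{mom}
\end{align}
where $k=\sqrt X\,|\nabla\omega|/(\sqrt2N)$ is the norm of the extrinsic curvature.

By a fluid we mean a perfect fluid with $\rho\ge0$, $p\ge0$ and any angular velocity $\Omega(\varpi,z)$. Put
\[
v=(\Omega-\omega)\sqrt X/N,\qquad \gamma=(1-v^2)^{-1/2},\qquad e=(\rho+p)\gamma^2v^2 .
\]
Then
\begin{equation}
E=\rho+e,\qquad S=3p+e,\qquad j=(\rho+p)\gamma^2v\sqrt X,\qquad (\Omega-\omega)j=Ne. \label{fluid}
\end{equation}

Two numbers measure the rotation. The first is the largest frame-dragging speed in the vacuum region,
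\begin{equation}
w=\sup_{\text{outside }\D}\ |\omega|\sqrt X/N .
\end{equation}
Since $g_{tt}=-N^2+\omega^2X$, we have $w\le1$ exactly when there is no ergoregion outside the star. Horizonless ergoregions give rise to an instability \cite{Friedman}. The second, for a fluid, is $\beta=4T/M$, where $T=\frac12\int\Omega j\,dV$ is the rotational kinetic energy. Multiplying (\ref{mom}) by $\omega$ and integrating, and then using (\ref{fluid}), we get
\begin{equation}
\frac1{4\pi}\int Nk^2dV=2\int\omega j\,dV=4T-2\int Ne\,dV\le\beta M. \label{beta}
\end{equation}
The integral of (\ref{lapse}) now gives the familiar formula $M=\int N(\rho+3p)\,dV+4T$. Hence $0\le\beta<1$ for every fluid star.

As the radius of a non-spherical star we use its electrostatic capacity,
\begin{equation}
C=\inf\Big\{\frac1{4\pi}\int|\nabla\zeta|^2dV\ :\ \zeta=0\text{ on }\D,\ \ \zeta\to1\text{ at infinity}\Big\}.
\end{equation}
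For a static sphere of Schwarzschild radial coordinate $b$,
\begin{equation}
C=\frac b2\Big(1+\sqrt{1-2M/b}\Big). \label{Csphere}
\end{equation}

\section{Relativistic bound on mass}

We shall use the following conditions on the matter.

\medskip\noindent
(i) $E\ge0$ and $E+S\ge0$. This is assumed throughout, and every fluid satisfies it.

\smallskip\noindent
(ii) $S\le sE$ for a constant $0\le s\le3$. By (\ref{fluid}), a fluid with any rotation law satisfies this with $s=3$ if $p\le\rho$. It does so with $s=1$ if $3p\le\rho$, as in the bag model.

\smallskip\noindent
(iii) The star is a connected, rigidly rotating, barotropic fluid with $0\le dp/d\rho\le1$, and $p=0$ on its surface. We write $v_m<1$ for the largest value of $|v|$.

\medskip
Conditions (ii) and (iii) are optional and only improve the constants. By (i) and (\ref{lapse}), $N$ is subharmonic, so $N\le1$. Define the non-negative numbers
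\begin{equation}
\delta=\frac1{4\pi M}\int|\nabla N|^2dV,\quad
\kappa=\frac1{4\pi M}\int N^2k^2dV,\quad
\eta=\frac1M\int N^2(E+S)\,dV .
\end{equation}
Integrating $\nabla\cdot(N\nabla N)$ and using (\ref{lapse}) gives
\begin{equation}
\delta+\kappa+\eta=1. \label{shares}
\end{equation}
For a fluid, (\ref{beta}) and $N\le1$ give $\kappa\le\beta$. The argument now has three steps.

\begin{itemize}
\item {\bf A virial inequality.} Let $\lambda$ be a positive bounded function with $E+S\le\lambda E$. We show that
\begin{equation}
\frac1M\int(2\lambda-1)N^2(E+S)\,dV+7\kappa\ \ge\ 1. \label{virial}
\end{equation}

As $\Sc\ge0$, the equation $8\Delta\psi=\Sc\psi$ has a positive solution $\psi=1-\alpha/r+o(1/r)$. Integration by parts gives $4\pi\alpha=\int(|\nabla\psi|^2+\Sc\psi^2/8)\,dV$. The metric $\psi^4g$ is complete and asymptotically flat, with zero scalar curvature and mass $M-2\alpha$. By the positive mass theorem \cite{SY79} this mass is non-negative. (The theorem holds for continuous $W^{1,3}_{\rm loc}$ metrics in three dimensions \cite{LL}, which covers the present regularity.) Thus
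\begin{equation}
2\pi M\ge\int\Big(|\nabla\psi|^2+\frac18\Sc\psi^2\Big)dV. \label{pmt}
\end{equation}
From $(\psi-\lambda N)^2\ge0$ and $(\psi-4N)^2\ge0$ we have
\[
2\pi E\psi^2\ge2\pi(E+S)(2N\psi-\lambda N^2),\qquad
\tfrac18k^2\psi^2\ge k^2(N\psi-2N^2).
\]
Adding these and using (\ref{ham}) and (\ref{lapse}),
\[
\tfrac18\Sc\psi^2\ge\psi\Delta N-2\pi\lambda N^2(E+S)-2N^2k^2 .
\]
Moreover, $\int\psi\Delta N\,dV=4\pi M-\int\nabla\psi\cdot\nabla N\,dV$, and $|\nabla\psi|^2-\nabla\psi\cdot\nabla N\ge-|\nabla N|^2/4$. Substituting in (\ref{pmt}) and dividing by $\pi M$,
\[
2\ge4-\delta-\frac2M\int\lambda N^2(E+S)\,dV-8\kappa .
\]
Eliminating $\delta$ by (\ref{shares}) gives (\ref{virial}).

With $\lambda=(E+S)/E$, the Newtonian limit of (\ref{virial}) is $2T+3\int p\,dV\ge|W|$, where $W$ is the potential energy. The classical virial theorem makes this an equality.

Under (ii) we may take $\lambda=1+s$. Then $(1+2s)\eta+7\kappa\ge1$, and (\ref{shares}) gives
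\begin{equation}
\delta\le\delta_s\equiv\frac{2s+(6-2s)\kappa}{1+2s}. \label{deltas}
\end{equation}
In particular, $\delta\le6/7$ for $s=3$, however fast the rotation.

\item {\bf The surface redshift of a causal star.} Assume (iii), and let $h=\exp\int_0^pdp/(\rho+p)$. The first integral of the Euler equation is
\begin{equation}
hN/\gamma=V_0, \label{euler}
\end{equation}
where the constant $V_0$ is related to the polar redshift by $z_p=1/V_0-1$.

Causality gives $d\ln(\rho+p)\ge2\,d\ln h$, so $(\rho+p)/h^2$ does not decrease as $h$ increases. With $\tau=1/h\in(0,1]$, it follows that
\[
p=\int_1^h(\rho+p)\,\frac{dh}{h}\le\frac12(\rho+p)(1-\tau^2).
\]
By (\ref{fluid}), the ratio
\[
\lambda=\frac{E+S}{E}=\frac{(\rho+p)(2\gamma^2-1)+2p}{(\rho+p)\gamma^2-p}
\]
increases with $p/(\rho+p)$. We insert the bound on $p$ and use $N=V_0\gamma\tau$ to find
\begin{equation}
(2\lambda-1)N\le V_0\gamma\,\frac{(1-v^2)\,\tau(7-5\tau^2)+6v^2\tau}{(1-v^2)(1+\tau^2)+2v^2}. \label{ratio}
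\end{equation}
For $0\le\tau\le1$,
\[
\tau(7-5\tau^2)\le\tfrac73(1+\tau^2),\qquad 6\tau\le\tfrac{14}3+\tfrac23(1+\tau^2).
\]
The first inequality says that $15\tau(\tau-\frac12)^2+(22\tau^2-\frac{99}4\tau+7)\ge0$, and the quadratic has negative discriminant. The second says that $(1-\tau)(8-\tau)\ge0$. The denominator in (\ref{ratio}) is at least $1+\tau^2$, so the fraction is at most $(7+2v^2)/3$. Also $\int N(E+S)\,dV\le M$ by (\ref{lapse}). Therefore (\ref{virial}) yields
\begin{equation}
V_0\ge V_*\equiv\frac{3(1-7\kappa)\sqrt{1-v_m^2}}{7+2v_m^2}. \label{redshift}
\end{equation}
On the surface $h=1$, so there $N=\gamma V_0\ge V_*$.

\item {\bf The mass seen from the surface.} Let $\zeta$ be the equilibrium potential of $\D$. It vanishes almost everywhere on $\D$, is harmonic outside, and satisfies $0\le\zeta\le1$ and $\int|\nabla\zeta|^2dV=4\pi C$. Furthermore $\Delta\zeta=4\pi\nu$, where $\nu$ is a positive measure of total mass $C$ on the surface. Write
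\[
4\pi M=I_1+I_2,\qquad I_1=\int(1-\zeta)\Delta N\,dV,\qquad I_2=\int\zeta\Delta N\,dV .
\]
Integration by parts gives $I_1=\int\nabla\zeta\cdot\nabla N\,dV=4\pi\int(1-N)\,d\nu$. If $N_0$ is the least value of $N$ on the surface, the Cauchy--Schwarz inequality and the last expression give, respectively,
\begin{equation}
I_1\le4\pi\sqrt{\delta MC},\qquad I_1\le4\pi(1-N_0)C. \label{I1}
\end{equation}
Since $\zeta$ vanishes on the matter, $I_2=\int\zeta Nk^2dV$. Multiplying (\ref{mom}) by $\zeta\omega/2$ and integrating, we find
\[
I_2=-\int\frac{\omega X}{2N}\nabla\omega\cdot\nabla\zeta\,dV\le\frac w{\sqrt2}\int Nk\,|\nabla\zeta|\,dV .
\]
The Cauchy--Schwarz inequality and, for a fluid, (\ref{beta}) give, respectively,
\begin{equation}
I_2\le4\pi w\sqrt{\kappa MC/2},\qquad I_2\le4\pi\beta M. \label{I2}
\end{equation}
\end{itemize}

We now apply these estimates to two cases.

\subsection{Maximum mass for a given radius}

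\begin{theorem}
A star satisfying {\rm(i)} obeys $M\le BC$, where $B$ may be any of the following that applies:
\begin{align*}
B_1&=1+w^2/2 &&\text{for any matter},\\
B_2&=1/(1-\beta) &&\text{for any fluid},\\
B_3&=\big(\sqrt{\delta_s}+w\sqrt{\kappa/2}\,\big)^2 &&\text{under {\rm(ii)}},\\
B_4&=\big(\sqrt{1-V_*}+w\sqrt{\kappa/2}\,\big)^2 &&\text{under {\rm(iii)}}.
\end{align*}
Here $\delta_s$ and $V_*$ are given by {\rm(\ref{deltas})} and {\rm(\ref{redshift})}. For a fluid, $\kappa$ may be replaced everywhere by $\beta=4T/M$.
\end{theorem}

\noindent\emph{Proof.} The first inequalities in (\ref{I1}) and (\ref{I2}) give
\[
\sqrt{M/C}\le\sqrt\delta+w\sqrt{\kappa/2}.
\]
The square of the right side is at most $(\delta+\kappa)(1+w^2/2)$, and $\delta+\kappa\le1$. This gives $B_1$. Using (\ref{deltas}) instead gives $B_3$.

The second inequalities in (\ref{I1}) and (\ref{I2}) give $M\le C+\beta M$, and hence $B_2$.

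Under (iii), $N_0\ge V_*$. The second inequality in (\ref{I1}) and the first in (\ref{I2}) show that $x=\sqrt{M/C}$ satisfies $x^2\le1-V_*+xw\sqrt{\kappa/2}$. This implies $x\le\sqrt{B_4}$.

Finally, $B_3$ and $B_4$ do not decrease as $\kappa$ increases, and $\kappa\le\beta$. \hfill$\Box$

\medskip
Thus $M\le\frac32C$ for every star without an exterior ergoregion. The bound $B_2$, that is $M\le C+4T$, allows ergoregions as well.

At zero rotation $B_3=2s/(1+2s)$. For a sphere, (\ref{Csphere}) turns $M\le B_3C$ into
\[
2M/b\le1-(1+2s)^{-2}.
\]
This is Andr\'easson's sharp inequality \cite{Andreasson}, with Buchdahl's value $8/9$ at $s=1$. Theorem 1 therefore extends it to arbitrary rotation, with no loss in the static limit.

\subsection{Maximum mass for a given surface density ($\rho_b$)}

Let the core $\D_b\subset\D$ be a region in which $E\ge\rho_b>0$. For a fluid $E\ge\rho$, so we may take the region $\rho\ge\rho_b$. For a self-bound star with surface density $\rho_b$ this is the whole star. For a neutron star, $\rho_b$ is a fiducial density as in \cite{RR}, and nothing further is assumed about the envelope.

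We need a substitute for the Schwarzschild radial coordinate. Suppose first that $g$ is smooth. Choose a smooth ball whose boundary has $\oint H^2dA\le16\pi$, where $H$ is the mean curvature. A small geodesic ball about any point with $E>0$ will do. The weak inverse mean curvature flow from its boundary provides a proper, locally Lipschitz function $a>0$, constant on the ball, with the following properties (\cite{HI}, Sections 3--5; see also \cite{BM}, Section 3).

\medskip\noindent
(1) The boundary $\Sigma_\sigma$ of $\{a<\sigma\}$ has area $4\pi\sigma^2$, for $\sigma>\min a$. It is connected, because the slice is simply connected.

\smallskip\noindent
(2) For almost every $\sigma$, the mean curvature of $\Sigma_\sigma$ is $H=2|\nabla a|/\sigma$.

\smallskip\noindent
(3) The Hawking mass obeys Geroch's inequality, whatever the sign of $\Sc$:
\begin{equation}
m_H(\sigma)\equiv\frac\sigma2\Big(1-\frac1{16\pi}\oint_{\Sigma_\sigma}H^2dA\Big)\ge\frac1{16\pi}\int_{\{a<\sigma\}}\Sc\,|\nabla a|\,dV. \label{geroch}
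\end{equation}

The circumscribed radius $R$ and the filling factor $f$ are defined by
\begin{equation}
R=\max_{\D}a,\qquad f=\frac3{4\pi R^3}\int_{\D_b}|\nabla a|\,dV. \label{fill}
\end{equation}
By the coarea formula, $f$ is a weighted average over $\sigma<R$ of the fraction of $\Sigma_\sigma$ lying in the core. Hence $f\le1$. For a static self-bound sphere, $a$ is the Schwarzschild coordinate, and $f\to1$ as the initial ball shrinks to the centre. For an oblate spheroid in flat space, the same limit is the ratio of the polar to the equatorial radius.

\begin{theorem}
For any initial ball with $f>0$, and any $B$ allowed by Theorem 1,
\begin{equation}
M\le\frac{9B}{16\sqrt{2\pi f\rho_b}}\simeq8.22\,M_\odot\ \frac B{\sqrt f}\,\Big(\frac{4.6\times10^{14}\ {\rm g\,cm^{-3}}}{\rho_b}\Big)^{1/2}. \label{main}
\end{equation}
\end{theorem}

\noindent\emph{Proof.} Put $m=\frac{4\pi}3f\rho_bR^3$. By (\ref{ham}) and (\ref{geroch}), $m\le m_H(\sigma)\le\sigma/2$ for all $\sigma>R$. In particular $2m\le R$. Following \cite{BM}, property (2) and the Cauchy--Schwarz inequality give, for almost every $\sigma>R$,
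\[
\oint_{\Sigma_\sigma}|\nabla a|\,dA=\frac\sigma2\oint_{\Sigma_\sigma}H\,dA\le4\pi\sigma^2\sqrt{1-2m/\sigma}.
\]
In the definition of $C$, take $\zeta$ to be a function of $a$ that vanishes for $a\le R$. Applying the coarea formula and minimising over such functions,
\begin{equation}
C\le\bigg[\int_R^\infty\frac{d\sigma}{\sigma^2\sqrt{1-2m/\sigma}}\bigg]^{-1}=\frac R2\Big(1+\sqrt{1-2m/R}\Big). \label{cap}
\end{equation}
Write $2m/R=\frac{8\pi}3f\rho_bR^2=\sin^2\chi$ with $0<\chi\le\pi/2$. Then
\begin{equation}
C\le\frac12\sqrt{\frac3{8\pi f\rho_b}}\ \sin\chi\,(1+\cos\chi)\le\frac9{16\sqrt{2\pi f\rho_b}}, \label{capfinal}
\end{equation}
because $\sin\chi(1+\cos\chi)\le3\sqrt3/4$. Theorem 1 completes the proof. \hfill$\Box$

\medskip
Equation (\ref{cap}) also gives $M\le BR$, a bound in terms of an areal radius.

If $g$ is only $C^{1,1}$, as at a density jump, we define $f$ by smoothing. Mollify $g$ within compact neighbourhoods $\D_n$ shrinking to $\D$, placing the cut-off in the vacuum, where $g$ is smooth. The smooth metrics $g_n$ equal $g$ outside $\D_n$ and tend to $g$ in $C^1$. Scalar curvature is linear in the second derivatives of the metric, with Lipschitz coefficients. Taking the mollification radius small enough, we therefore have, with $\epsilon_n\to0$,
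\[
\Sc(g_n)\ge-16\pi\epsilon_n\ \text{ on }\D_n,\qquad \Sc(g_n)\ge16\pi(\rho_b-\epsilon_n)\ \text{ on }\D_{b,n}.
\]
Here $\D_{b,n}$ is the core with a layer of one mollification radius removed. Let $f_n$ be defined by (\ref{fill}) for $g_n$, $\D_n$ and $\D_{b,n}$, and put $f=\limsup f_n$. The proof of (\ref{capfinal}) applies to $g_n$ with $f_n\rho_b-\epsilon_n$ in place of $f\rho_b$, whenever this is positive. The capacity of $\D$ in $g$ is at most $1+o(1)$ times that of $\D_n$ in $g_n$. Hence (\ref{capfinal}) and (\ref{main}) remain true.

\section{Discussions}

The main points are the following.

\begin{itemize}
\item The limits of \cite{SKM} apply to one family of static spheres, and those of \cite{RR,SL} are derived from the TOV equation. Theorems 1 and 2 apply to every stationary axisymmetric fluid star, including differentially rotating and toroidal ones. They do not assume stability, monotone density, or that a particular EOS is extremal. Table 1 gives some values of (\ref{main}).
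\end{itemize}

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{|l|l|c|}\hline
Reference & Class of stars & $M_{max}/M_\odot$\\ \hline\hline
Sharma {\em et al} \cite{SKM} & Static, Vaidya--Tikekar, causal & $3.01$\\ \hline
Rhoades and Ruffini \cite{RR} & Static, spherical, causal & $3.2$\\ \hline
Friedman and Ipser \cite{FI} & Uniform rotation, stiffest EOS (numerical) & $4.0$\\ \hline\hline
Present work, $B_1$ & Any rotation law, no exterior ergoregion & $12.4/\sqrt f$\\
$B_1$ & Any rotation law, $w\le0.3$ & $8.6/\sqrt f$\\
$B_2$ & Any rotation law, $\beta\le0.2$ & $10.3/\sqrt f$\\
$B_3$ & Any rotation law, $p\le\rho$, $w\le0.2$, $\beta\le0.2$ & $8.1/\sqrt f$\\
$B_4$ & Rigid, causal, $v_m\le0.2$, $w\le0.1$, $\beta\le0.025$ & $5.6/\sqrt f$\\
$B_4$ & Causal, zero rotation & $4.7/\sqrt f$\\ \hline
\end{tabular}
\caption{Mass limits for $\rho_b=4.6\times10^{14}$ g cm$^{-3}$. The present entries are values of (\ref{main}), rounded up.}
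\end{center}
\end{table}

\begin{itemize}
\item Under condition (i) alone, the power $f^{-1/2}$ is optimal and the constant is nearly so. Take a static spherical shell $r_1\le r\le b$ of density $\rho_b$ with a flat interior, and put
\[
m(r)=\tfrac{4\pi}3\rho_b(r^3-r_1^3),\qquad g_{rr}=(1-2m/r)^{-1},\qquad \frac{N'}N=\frac m{r(r-2m)} .
\]
The radial pressure vanishes and the tangential pressure is $\rho_bm/[2(r-2m)]\ge0$, so (i) holds and $B_1=1$. Here $f=1-r_1^3/b^3$ and $M=\frac{4\pi}3f\rho_bb^3$. Letting $2M/b\to1$ at fixed $f$ gives
\[
M\sqrt{f\rho_b}\to\sqrt{3/(32\pi)}\simeq0.173 .
\]
The constant in (\ref{main}) is $0.224$. It cannot, therefore, be reduced by more than a factor $1.3$, at any value of $f$.

\item Inequality (\ref{redshift}), with $\kappa\le\beta$, is a redshift limit for rigidly rotating causal stars. For $T<M/28$,
\[
1+z_p\le\frac{7+2v_m^2}{3(1-28\,T/M)\sqrt{1-v_m^2}} .
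\]

\item The results have three limitations. First, they are not sharp for causal matter. For a static self-bound sphere, (\ref{main}) gives $0.128/\sqrt{\rho_b}$, about $1.5$ times the known value \cite{Lattimer,SL}. The improvement over the static literature is thus in the class of stars covered, and not in the static number. Second, we have not bounded $f$ from below, so (\ref{main}) is a limit for a given degree of flattening. The ring solutions computed in \cite{AKM} suggest that some dependence on shape is unavoidable for fluids as well. Third, we give no bound in terms of the central density alone.
\end{itemize}

In summary, the mass of a rotating relativistic star can be bounded by its size, or by its density and filling factor, directly from the field equations. The effect of rotation enters through one explicit factor, which is at most $3/2$ in the absence of an exterior ergoregion.

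\end{document}
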